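\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ms}{M_{\le 1}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lesc}{\underline{\mathrm{esc}}}
\newcommand{\uesc}{\overline{\mathrm{esc}}}
\newcommand{\dG}{\delta_\Gamma}
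\newcommand{\di}{\delta_\Gamma^\infty}
\newcommand{\Lr}{\Lambda_\Gamma^{rad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dimension of geodesics with prescribed statistics]{On the Hausdorff dimension of geodesics with prescribed statistics and escape of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riquelme and Velozo proved that, in pinched negative curvature, the recurrent geodesic rays that diverge on average have Hausdorff dimension $\di$, the entropy at infinity. We determine the dimension for every statistical behaviour. For a discrete group acting on a proper $\CAT(-1)$ space, the recurrent rays whose empirical measures accumulate exactly on a given continuum $\CC$ of invariant sub-probability measures have dimension $\inf_{\mu\in\CC}\big(h(\mu)+(1-|\mu|)\di\big)$. On any proper Gromov hyperbolic space, the recurrent rays that lose a proportion $\beta$ of their mass have dimension $(1-\beta)\dG+\beta\di$. We also prove that $\di$ is the maximal entropy of an infinite, ergodic and conservative Radon measure, when dynamical balls are taken in the covering space. This answers a question of the same authors.
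\end{abstract}

\maketitle

\section{Introduction}

In negative curvature, the size of a limit set is governed by the growth of the group. Sullivan \cite{S} established this principle for geometrically finite Kleinian groups. By the work of Bishop and Jones \cite{BJ} and of Paulin \cite{Pau}, the radial limit set of any non-elementary discrete group $\Gamma$ has Hausdorff dimension equal to the critical exponent $\dG$, which Otal and Peign\'e \cite{OP} identified with the topological entropy of the geodesic flow. Riquelme and Velozo \cite[Theorem 1.2]{RV} found the counterpart of these results at infinity. On a manifold of pinched negative curvature, the recurrent rays that diverge on average have dimension equal to the entropy at infinity $\di$.

In this article we show that their theorem is one value of a general formula. The statistics of a ray are described by the limits of its empirical measures, and these limits may have mass less than one. We prove that the retained mass contributes its entropy to the dimension, while the lost mass contributes at the rate $\di$. We need no lower bound on the curvature and no smooth structure.

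\subsection{Statements of the main results}
Throughout, $(X,d)$ is a proper geodesic Gromov hyperbolic space and $\Gamma$ is a non-elementary group acting properly on $X$ by isometries. Torsion is allowed. We assume that $\Gamma$ is not convex cocompact, since otherwise no mass can escape. Fix $o\in X$ and set $N_R=\{x:d(x,\Gamma o)\le R\}$. For a geodesic segment $I$, let $\tau_R(I)$ be the length of $I\cap N_R$. For $\xi\in\partial_\infty X$, let $t\mapsto\xi_t$ be a ray from $o$ to $\xi$. The \emph{radial limit set} $\Lr$ consists of the points whose ray returns to some $N_R$ at arbitrarily large times.

We write $\HD$ for Hausdorff dimension with respect to $d_o(\xi,\eta)=e^{-\langle\xi,\eta\rangle_o}$, which is the Gromov--Bourdon metric when $X$ is $\CAT(-1)$. The exponents $\dG$ and $\di$ are defined in Section \ref{ss:exp}. They are both finite or both infinite. In the second case, the dimension formulas below, and the function $H$ in \eqref{eq:H}, are to be read as $+\infty$.

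\begin{definition}
The \emph{lower} and \emph{upper escape proportions} of $\xi\in\partial_\infty X$ are
\begin{align*}
\lesc(\xi)&=\lim_{R\to\infty}\liminf_{T\to\infty}\Big(1-\frac{\tau_R([o,\xi_T])}{T}\Big),\\
\uesc(\xi)&=\lim_{R\to\infty}\limsup_{T\to\infty}\Big(1-\frac{\tau_R([o,\xi_T])}{T}\Big).
\end{align*}
\end{definition}

The ray diverges on average exactly when $\lesc(\xi)=1$. Our first result gives the whole spectrum.

\begin{theorem}\label{main1}
For all $0\le\alpha\le\beta\le1$, the sets
\[
\{\xi\in\Lr:\lesc(\xi)=\alpha,\ \uesc(\xi)=\beta\}\quad\text{and}\quad\{\xi\in\Lr:\uesc(\xi)\ge\beta\}
\]
both have Hausdorff dimension $(1-\beta)\dG+\beta\di$.
\end{theorem}

The case $\alpha=\beta=1$ extends \cite[Theorem 1.2]{RV} from pinched manifolds to hyperbolic spaces. The case $\beta=0$ contains the theorem of Bishop--Jones and Paulin.

Suppose now that $X$ is $\CAT(-1)$. Let $\G X$ be the space of geodesic lines $v:\R\to X$, with the geodesic flow $g_tv=v(\cdot+t)$. Let $Z=\Gamma\backslash\G X$, with projection $p_\Gamma$. If $\Gamma\backslash X$ is a Riemannian manifold covered by $X$, then $Z$ is its unit tangent bundle. Let $\Ms$ be the compact convex set of flow-invariant measures $\mu$ on $Z$ with mass $|\mu|\le1$, endowed with the vague topology. Let $h(\mu)$ be $|\mu|$ times the Kolmogorov--Sinai entropy of $g_1$ for $\mu/|\mu|$, with $h(0)=0$, and define
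\begin{equation}\label{eq:H}
H(\mu)=h(\mu)+(1-|\mu|)\,\di .
\end{equation}
Given $\xi\in\partial_\infty X$, take a line $v$ with $v(+\infty)=\xi$. Let $V(\xi)$ be the set of accumulation points of $\frac1T\int_0^T\delta_{p_\Gamma(g_tv)}\,dt$ as $T\to\infty$. It does not depend on $v$, and it is a \emph{continuum} in $\Ms$, that is, a non-empty compact connected subset. For a continuum $\CC\subseteq\Ms$, set
\[
G(\CC)=\{\xi\in\Lr:V(\xi)=\CC\}.
\]
The following is our main theorem.

\begin{theorem}\label{main2}
Let $X$ be $\CAT(-1)$. For every continuum $\CC\subseteq\Ms$, the set $G(\CC)$ is non-empty and
\[
\HD(G(\CC))=\inf_{\mu\in\CC}\big(h(\mu)+(1-|\mu|)\di\big).
\]
More generally, for every non-empty family $\mathfrak F$ of continua in $\Ms$,
\[
\HD\{\xi\in\Lr:V(\xi)\in\mathfrak F\}=\sup_{\CC\in\mathfrak F}\ \inf_{\mu\in\CC}H(\mu).
\]
\end{theorem}

The set studied in \cite{RV} is $G(\{0\})$. For every other $\CC$, the condition $\xi\in\Lr$ already follows from $V(\xi)=\CC$. Taking $\CC=\{\mu\}$, and then all continua contained in $\{\mu:\int\varphi\,d\mu=a\}$, we obtain the next statement.

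\begin{corollary}
Let $X$ be $\CAT(-1)$.
\begin{enumerate}
\item For every $\mu\in\Ms$, ergodic or not, the radial limit points whose empirical measures converge to $\mu$ have dimension $h(\mu)+(1-|\mu|)\di$.
\item Let $\varphi\in C_0(Z)$, and let $a$ be its integral for some measure in $\Ms$. The radial limit points along which the Birkhoff averages of $\varphi$ tend to $a$ have dimension $\sup\{H(\mu):\int\varphi\,d\mu=a\}$.
\end{enumerate}
\end{corollary}

For example, a non-compact hyperbolic $n$-manifold of finite volume has $\dG=n-1$ and $\di=\frac{n-1}2$. There the recurrent directions with escape proportion $\beta$ have dimension $(n-1)(1-\frac\beta2)$.

\medskip\noindent
{\bf Application to the entropy theory of infinite measures.}
Let $M_\infty$ be the set of flow-invariant Radon measures on $Z$ that are infinite, ergodic and conservative. For $m\in M_\infty$, let $h(m)$ be the exponential decay rate of the measure of dynamical balls (Definition \ref{def:ent}). Riquelme and Velozo proved that $h(m)\le\di$ on pinched manifolds, and asked whether this bound is sharp \cite[Theorem 1.4 and Remark 1.5]{RV}. We show that it is attained.

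\begin{theorem}\label{main3}
If $X$ is $\CAT(-1)$, then $\displaystyle\max_{m\in M_\infty}h(m)=\di$.
\end{theorem}

Here dynamical balls are formed in $\G X$ and then projected, as in \cite{PPS}. In \cite[Definition 5.2]{RV} they are written with the metric of the quotient. For pinched manifolds with injectivity radius bounded below, the two conventions give the same entropy. In general they do not: with the quotient metric, the question has a negative answer on cusped surfaces (Proposition \ref{prop:cusp}).

\subsection{Motivation and previous works}
On compact spaces, Bowen \cite{Bo} proved that the generic points of an ergodic measure $\mu$ have topological entropy $h(\mu)$. Pfister and Sullivan \cite{PS} obtained the formula $\inf_\CC h$ for the points whose empirical measures accumulate on $\CC$, under specification and separation hypotheses. Theorem \ref{main2} is a version of their result in which mass may escape, and the schedule of our Cantor set construction follows theirs. For digit frequencies of continued fractions, a correction coming from infinity was found by Fan, Liao and Ma \cite{FLM}.

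The function $H$ is familiar from the study of upper semicontinuity of entropy under escape of mass \cite{EKP,RV2,Ve,GST}. Proposition \ref{prop:count} identifies it with an orbit growth rate. The exponent $\di$ was introduced in \cite{ST}, and in \cite{CDST} for hyperbolic spaces.

Partial escape of mass has mostly been studied on spaces of lattices. Upper bounds for the dimension were obtained in \cite{KKLM}, and exact spectra in \cite{DFSU}. Mirzadeh \cite{Mi} recently computed the joint spectrum of lower and upper escape proportions for weighted flows; his Hausdorff dimension formula has the same shape as Theorem \ref{main1}. For countable Markov shifts, an upper bound for total escape is given in \cite{ITV}. Other subsets of the limit set, such as the Myrberg and non-conical sets, are treated in \cite{MY,Ch}.

As in \cite{BJ,RV}, our lower bounds come from trees of piecewise geodesics. Lemma \ref{lem:exc} is a variant of the counting estimate \cite[Theorem 5.1]{GST}, and Lemma \ref{lem:erg} adapts an argument of Katok \cite{Ka}. We prove both in the generality we need. We do not study divergent rays, and we treat packing dimension only in Remark \ref{rem:pack}.

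\section{Preliminaries}

Geodesics are parametrized by arc length, and $[x,y]$ denotes a choice of geodesic segment. We write $|\gamma|=d(o,\gamma o)$ and $\tau_R(\gamma)=\tau_R([o,\gamma o])$.

\subsection{Boundary at infinity}
The Gromov product $\langle y,z\rangle_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ extends in the usual way to $\overline X=X\cup\partial_\infty X$. We fix $\varrho>0$ such that the following hold for all $x\in X$ and $y,z,w\in\overline X$ (see \cite{GH} and \cite[III.H]{BH}).
\begin{enumerate}
\item[(H1)] $\langle y,z\rangle_x\ge\min\{\langle y,w\rangle_x,\langle w,z\rangle_x\}-\varrho$.
\item[(H2)] Geodesics $v,v'$ from $x$ to $y$ and $z$ satisfy $d(v(t),v'(t))\le\varrho$ for $0\le t\le\langle y,z\rangle_x$.
\item[(H3)] Every geodesic from $y$ to $z$ passes within $\langle y,z\rangle_x+\varrho$ of $x$.
\end{enumerate}
If $X$ is $\CAT(-1)$, then $d_o$ is a metric \cite{Bou}. In general $d_o^{\,a}$ is bi-Lipschitz to a metric for small $a>0$, and $\HD$ is $a$ times the dimension for that metric. Isometries of $X$ are bi-Lipschitz for $d_o$. The \emph{shadow} $\mathcal O(x,R)$ is the set of endpoints of rays from $o$ that pass within $R$ of $x$. By (H1),
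\begin{equation}\label{eq:shadow}
\diam\mathcal O(x,R)\le C e^{R-d(o,x)},
\end{equation}
where $C$ depends only on $\varrho$.

\begin{lemma}\label{lem:tau}
If the endpoints of a segment $I$ are within distance $D$ of the corresponding endpoints of a segment $I'$, then $\tau_R(I)\le\tau_{R+2\varrho}(I')+2D$ for every $R$.
\end{lemma}
\begin{proof}
Write $I=[x,y]$ and $I'=[x',y']$. Since $\langle y,y'\rangle_x\ge d(x,y)-D$, property (H2) gives $\tau_R(I)\le\tau_{R+\varrho}([x,y'])+D$. Repeat the argument at the other end.
\end{proof}

In particular, the escape proportions do not depend on the choice of ray.

\subsection{The geodesic flow}
In this subsection $X$ is $\CAT(-1)$. To treat segments, rays and lines together, we use the space $\widehat{\G}X$ of \emph{generalized geodesics} of \cite{BL}. These are the continuous maps $v:\R\to X$ that are isometric on a closed interval and locally constant outside it. The metric
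\[
d(v,w)=\sup_{t\in\R}e^{-|t|}d(v(t),w(t))
\]
makes $\widehat\G X$ a proper space on which $\Gamma$ acts properly by isometries. The flow is continuous and $d(g_uv,v)\le|u|$. The quotient $\widehat Z=\Gamma\backslash\widehat\G X$ contains $Z$ as a closed invariant subset. It is exhausted by the relatively compact open sets $Z_R=\{p_\Gamma(v):d(v(0),\Gamma o)<R\}$.

Choose compactly supported $1$-Lipschitz functions $\varphi_j:\widehat Z\to[-1,1]$ that span a dense subspace of $C_0(\widehat Z)$. For a finite signed measure $\nu$, set $\|\nu\|=\sum_{j\ge1}2^{-j}|\int\varphi_j\,d\nu|$. This norm is bounded by the total variation, and it induces the vague topology on sub-probability measures. Define
\[
\E(v,T)=\int_0^T\delta_{p_\Gamma(g_tv)}\,dt .
\]
Let $v_\gamma$ and $v_\xi$ be the segment $[o,\gamma o]$ and the ray $[o,\xi)$, seen as generalized geodesics starting at time $0$. We put $\E_\gamma=\E(v_\gamma,|\gamma|)$ and $\E(\xi,T)=\E(v_\xi,T)$.

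\begin{lemma}\label{lem:fellow}
For every $D\ge0$ there is $C(D)$ with the following property. Let $v,w\in\widehat\G X$ be isometric on $[0,a]$ and $[0,b]$ respectively, with $d(v(0),w(0))\le D$ and $d(v(a),w(b))\le D$. Then there is $u\in[-D,D]$ such that
\[
d(g_tv,g_{t+u}w)\le C(D)(e^{-t}+e^{t-a})\quad\text{for all }t\in\R.
\]
Moreover, $\|\E(v,a)-\E(w,b)\|\le C(D)$.
\end{lemma}
\begin{proof}
Below, $C$ denotes constants that depend only on $D$. Let $y:[0,c]\to X$ be the geodesic from $v(0)$ to $w(b)$, so that $|c-a|,|c-b|\le D$. Put $c'=\min\{a,c\}$. Then $d(v(c'),y(c'))\le2D$, and comparison with an isosceles triangle in $\mathbb H^2$ gives
\[
\sinh\big(\tfrac12d(v(t),y(t))\big)\le \sinh(D)\,\frac{\sinh t}{\sinh c'}\le\sinh(D)\,e^{t-c'}\qquad(0<t\le c').
\]
Put $u=b-c$. The same argument from the other end gives $d(w(t+u),y(t))\le Ce^{-t}$ for $\max\{0,c-b\}\le t\le c$. Hence
\[
d(v(t),w(t+u))\le C(e^{-t}+e^{t-a})
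\]
for $D\le t\le a-D$. Since $v$ and $w$ are $1$-Lipschitz, the left side is always at most $2D+2\min\{|t|,|t-a|\}$. So the inequality holds for all $t\in\R$ after enlarging $C$, and the first claim follows from the definition of the metric. For the second, integrate over $[0,a]$ and note that the intervals $[u,a+u]$ and $[0,b]$ differ by a set of length at most $2D$.
\end{proof}

If $v$ is a line with $v(+\infty)=\xi$, then $d(v(T),\xi_T)$ is bounded for $T\ge0$. Thus $V(\xi)$ is also the set of accumulation points of $\E(\xi,T)/T$.

\begin{corollary}\label{cor:classes}
Given $R,\eta>0$, there are $N,j_0\in\N$ with the following property. For all $\gamma\in\Gamma$ and $T>0$, the set
\[
W(\gamma,T,R)=\{v\in\G X:d(v(0),o)\le R,\ d(v(T),\gamma o)\le R\}
\]
is a union of $N$ pieces, and any two lines $v,w$ in the same piece satisfy $d(g_tv,g_tw)<\eta$ for $0\le t\le T-j_0$.
\end{corollary}
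\begin{proof}
Compare each $v$ with $v_\gamma$ by Lemma \ref{lem:fellow}, and call $u(v)\in[-R,R]$ the resulting shift. Choose $j_0$ with $2C(R)e^{-j_0}<\eta/3$. If $|u(v)-u(w)|<\eta/3$, the desired inequality holds for $j_0\le t\le T-j_0$. The compact set of lines with $d(v(0),o)\le R$ splits into finitely many sets on which it holds for $0\le t\le j_0$. Take the common refinement.
\end{proof}

\subsection{Critical exponents}\label{ss:exp}
We return to a general hyperbolic space. For an infinite set $S\subseteq\Gamma$, let
\[
\delta(S)=\limsup_{T\to\infty}\frac1T\log\#\{\gamma\in S:|\gamma|\le T\}\in[0,\infty].
\]
This is the exponent of convergence of $\sum_{\gamma\in S}e^{-s|\gamma|}$. For finite $S$ we set $\delta(S)=-\infty$. The \emph{critical exponent} is $\dG=\delta(\Gamma)$.

For a compact set $K\subseteq X$ containing $o$, let $\Gamma_K$ be the set of $\gamma\in\Gamma$ such that some segment from $K$ to $\gamma K$ meets $\Gamma K$ only in $K\cup\gamma K$. The \emph{critical exponent at infinity}, or \emph{entropy at infinity}, is
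\[
\di=\inf_K\delta(\Gamma_K).
\]
Since $\Gamma$ is not convex cocompact, segments between points of $\Gamma o$ go arbitrarily far from $\Gamma o$. Their excursions outside $\Gamma K$ give arbitrarily long elements of $\Gamma_K$. Thus $0\le\di\le\dG$. Lemma \ref{lem:tau} also shows that
\begin{equation}\label{eq:GK}
\text{if }N_{R+2\varrho}\subseteq\Gamma K,\text{ then }\tau_R(\gamma)\le4\diam K\text{ for all }\gamma\in\Gamma_K.
\end{equation}

\begin{lemma}\label{lem:exc}
Suppose that $\di<s<\infty$. Then $\dG<\infty$, and for every $q>\max\{0,\dG-s\}$ there is $R$ such that
\[
\sum_{\gamma\in\Gamma}e^{-s|\gamma|-q\tau_R(\gamma)}<\infty.
\]
\end{lemma}
\begin{proof}
Choose $K$ with $P=\sum_{c\in\Gamma_K}e^{-s|c|}<\infty$, and let $\Delta=\diam K$. Take $L\ge1$ and $R=L+\Delta$.

Let $\gamma\in\Gamma$ and let $v$ parametrize $[o,\gamma o]$. Put $t_0=0$. As long as $t_i+L\le|\gamma|$, let $t_{i+1}$ be the first time $t\ge t_i+L$ with $v(t)\in\Gamma K$. Let $t_n$ be the last time so defined. Each $v([t_i,t_i+L])$ with $i<n$ lies in $N_R$, so $\tau_R(\gamma)\ge nL$.

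For $i<n$, let $u_i$ be the last time in $[t_i,t_i+L]$ at which $v$ is in $\Gamma K$. Choose group elements with $v(t_i)\in\gamma_iK$ and $v(u_i)\in\gamma_i'K$, where $\gamma_0=\mathrm{Id}$. Set
\[
b_i=\gamma_i^{-1}\gamma_i',\qquad c_i=(\gamma_i')^{-1}\gamma_{i+1},\qquad b_n=\gamma_n^{-1}\gamma.
\]
Then $\gamma=b_0c_0\cdots b_{n-1}c_{n-1}b_n$. We have $|b_i|\le L+2\Delta$, and $c_i\in\Gamma_K$ because $v$ avoids $\Gamma K$ on $(u_i,t_{i+1})$. The lengths of the factors add up to at most $|\gamma|+4n\Delta+\Delta$. With $B_L=\sum_{|b|\le L+2\Delta}e^{-s|b|}$, it follows that for every $q>0$,
\[
\sum_{\gamma\in\Gamma}e^{-s|\gamma|-q\tau_R(\gamma)}\le e^{s\Delta}B_L\sum_{n\ge0}\big(e^{4s\Delta-qL}B_LP\big)^n .
\]
For $L=1$ and $q$ large the right side is finite. Since $\tau_R(\gamma)\le|\gamma|$, this gives $\dG<\infty$. Now let $q>q'>\max\{0,\dG-s\}$. Then $B_L\le e^{q'(L+2\Delta)}\sum_{b\in\Gamma}e^{-(s+q')|b|}$, so the ratio of the geometric series is less than $1$ for large $L$.
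\end{proof}

Lemma \ref{lem:exc} and \eqref{eq:GK} imply that $\delta(\Gamma_{K_n})\to\di$ whenever $N_n\subseteq\Gamma K_n$ for all $n$. Hence our definition of $\di$ agrees with the one in \cite{ST,RV}, which uses lifts of an exhaustion of the quotient.

\subsection{Hausdorff dimension}
All upper bounds for dimensions will come from the following covering lemma.

\begin{lemma}\label{lem:cover}
Let $S\subseteq\Gamma$ be infinite. Consider the points $\xi$ for which there are $\gamma_n\in S$ with $|\gamma_n|\to\infty$ and $d(\gamma_no,[o,\xi))=o(|\gamma_n|)$. They form a set of dimension at most $\delta(S)$.
\end{lemma}
\begin{proof}
For every $\eps\in(0,1)$ and every $T$, this set is covered by the shadows $\mathcal O(\gamma o,\eps|\gamma|)$ with $\gamma\in S$ and $|\gamma|\ge T$. By \eqref{eq:shadow}, its dimension is at most $\delta(S)/(1-\eps)$.
\end{proof}

\section{Piecewise geodesic rays}

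Fix open sets $U^+,U^-\subseteq\overline X$ that both meet the limit set and have disjoint closures. There is $c_*$ such that $\langle x,y\rangle_o\le c_*$ for all $x\in U^-\cap X$ and $y\in U^+\cap X$. We call $\gamma\in\Gamma$ \emph{aligned} if $\gamma o\in U^+$ and $\gamma^{-1}o\in U^-$. The next two lemmas are standard in spirit (compare \cite{BJ,Ya} and \cite[Section 3]{RV}).

\begin{lemma}\label{lem:align}
There is a finite set $F\subseteq\Gamma$ such that, for all but finitely many $\gamma\in\Gamma$, the element $f\gamma f'$ is aligned for some $f,f'\in F$.
\end{lemma}
\begin{proof}
Otherwise, exhaust $\Gamma$ by increasing finite sets $F_n$ and choose distinct elements $\gamma_n$ for which $F_n$ fails. Passing to a subsequence, $\gamma_no$ and $\gamma_n^{-1}o$ converge to limit points $\zeta^+$ and $\zeta^-$. The action on the limit set is minimal, so there are $f,f'\in\Gamma$ with $f\zeta^+\in U^+$ and $(f')^{-1}\zeta^-\in U^-$. Then $f\gamma_nf'$ is aligned for large $n$, a contradiction.
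\end{proof}

\begin{lemma}\label{lem:chain}
For every sufficiently large $D$ the following holds. Let $a_1,a_2,\dots$ be a finite or infinite sequence of aligned elements with $|a_i|\ge D$. Put $x_n=a_1\cdots a_no$ and $T_n=d(o,x_n)$, with $x_0=o$. Then
\begin{equation}\label{eq:gp}
\langle x_i,x_k\rangle_{x_j}\le c_*+2\varrho\qquad(i<j<k).
\end{equation}
If the sequence is infinite, $(x_n)$ converges to a point of $\Lr$. If $v$ is a geodesic from $o$ to this point, or to the last $x_n$ in the finite case, then for all $n$,
\[
d(v(T_n),x_n)\le D\qquad\text{and}\qquad|a_n|-D\le T_n-T_{n-1}\le|a_n|.
\]
\end{lemma}
\begin{proof}
Take $D>2c_*+3\varrho$. Alignment gives $\langle x_{j-1},x_{j+1}\rangle_{x_j}=\langle a_j^{-1}o,a_{j+1}o\rangle_o\le c_*$. We claim that $\langle x_i,x_{j+1}\rangle_{x_j}\le c_*+\varrho$ for $i<j$, and argue by induction on $j-i$. If $i<j-1$, the inductive hypothesis gives
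\[
\langle x_i,x_{j-1}\rangle_{x_j}=|a_j|-\langle x_i,x_j\rangle_{x_{j-1}}>c_*+2\varrho,
\]
and the claim follows from (H1). By symmetry, $\langle x_{j+1},x_k\rangle_{x_j}>c_*+2\varrho$ for $k>j$. A further use of (H1) gives \eqref{eq:gp}.

Consequently $|a_n|-2c_*-2\varrho\le T_n-T_{n-1}\le|a_n|$, and $\langle x_j,x_k\rangle_o\ge T_j-c_*-2\varrho$ for $k>j$. So an infinite sequence converges to a boundary point. By \eqref{eq:gp} and (H3), the distance from $x_n$ to $v$ is bounded in terms of $c_*$ and $\varrho$. The distance from $x_n$ to $v(T_n)$ is at most twice as large.
\end{proof}

We fix such a $D\ge1$, with $D\ge|f|$ for all $f\in F$. The endpoints of $v([T_{n-1},T_n])$ are within $D$ of those of a translate of $[o,a_no]$, so Lemma \ref{lem:tau} compares these two segments in both directions. When $X$ is $\CAT(-1)$, Lemma \ref{lem:fellow} gives
\begin{equation}\label{eq:add}
\Big\|\E(v,T_n)-\sum_{i\le n}\E_{a_i}\Big\|\le nC(D).
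\end{equation}

\begin{definition}
A \emph{block} of length $\ell\ge10D$ is a non-empty set $A$ of aligned elements such that $\ell-1<|a|\le\ell$ for $a\in A$, and $d(ao,a'o)>4D+\varrho$ for distinct $a,a'\in A$. Its \emph{exponent} is $\frac1\ell\log\#A$.
\end{definition}

\begin{proposition}\label{prop:cantor}
Let $A_1,A_2,\dots$ be blocks, and let $L_n$ be the sum of the lengths of the first $n$ of them. For $\omega\in\prod_iA_i$, let $\xi(\omega)\in\Lr$ be the point given by Lemma \ref{lem:chain}. Let $\nu$ be the law of $\xi(\omega)$ when the coordinates of $\omega$ are independent and uniformly distributed.
\begin{enumerate}
\item Distinct tuples in $A_1\times\dots\times A_n$ have distinct products.
\item The measure $\nu$ vanishes on every set of dimension less than
\[
\liminf_{n\to\infty}\frac{1}{L_{n+1}}\sum_{i\le n}\log\#A_i .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
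Let $\xi=\xi(\omega)$ and $\xi'=\xi(\omega')$ satisfy $d_o(\xi,\xi')\le e^{-L_n}$. We claim that $\omega$ and $\omega'$ agree in their first $n$ coordinates. Suppose that they first differ at $j\le n$, and use primes for the objects associated with $\omega'$. Since $T_j\le L_n$, property (H2) gives $d(\xi_{T_j},\xi'_{T_j})\le\varrho$. Also $|T_j-T_j'|\le2D$. Hence $d(a_jo,a_j'o)=d(x_j,x_j')\le4D+\varrho$, contrary to the definition of a block.

Two tuples with the same product, extended by a common tail, give the same boundary point. So the claim implies (1). For (2), let $\sigma>0$ be smaller than the lower limit. If $e^{-L_{n+1}}<\diam E\le e^{-L_n}$ and $n$ is large, the claim gives
\[
\nu(E)\le\prod_{i\le n}(\#A_i)^{-1}\le e^{-\sigma L_{n+1}}\le(\diam E)^\sigma .
\]
It also shows that $\nu$ has no atoms. So $\nu$ vanishes on sets of zero $\sigma$-dimensional Hausdorff measure.
\end{proof}

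\begin{lemma}\label{lem:extract}
Let $S\subseteq\Gamma$ be infinite and $\sigma<\delta(S)$. Then $FSF$ contains blocks of arbitrarily large length with exponent at least $\sigma$.
\end{lemma}
\begin{proof}
Let $\sigma<\sigma'<\delta(S)$. For infinitely many $n$, at least $e^{\sigma'n}$ elements of $S$ have length in $(n-1,n]$. Replace each by an aligned element $f\gamma f'$. This map is at most $(\#F)^2$-to-one and changes lengths by at most $2D$. So a fixed proportion of the images have length in one interval $(\ell-1,\ell]$, with $|\ell-n|\le2D+1$. Now pass to a maximal subset whose orbit points are more than $4D+\varrho$ apart. This divides the cardinality by at most $\#\{\gamma:|\gamma|\le4D+\varrho\}$.
\end{proof}

If $a=f\gamma f'$, the endpoints of $[o,ao]$ are within $D$ of those of $f[o,\gamma o]$. Thus Lemmas \ref{lem:tau} and \ref{lem:fellow} transfer properties of $S$ to these blocks.

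\begin{lemma}\label{lem:kinds}
\begin{enumerate}
\item Let $\sigma<\di$. For every $k$ there is a block of length $\ell\ge2^k$ and exponent at least $\sigma$ whose elements satisfy $\tau_k(a)\le2^{-k}\ell$.
\item Let $\sigma<\dG$. There is $R_0$ such that, for every $k$, there is a block of length $\ell\ge2^k$ and exponent at least $\sigma$ whose elements satisfy $\tau_{R_0}(a)\ge\ell-5D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K$ be the closed ball of radius $k+4\varrho$ about $o$. By \eqref{eq:GK} and Lemma \ref{lem:tau}, the function $\tau_k$ is bounded on $F\Gamma_KF$. Apply Lemma \ref{lem:extract} to $\Gamma_K$.

(2) Lemma \ref{lem:extract} gives a block of some length $\ell_0$ with exponent greater than $\sigma$. Let $S$ be the set of finite products of its elements. Then $\delta(S)>\sigma$ by Proposition \ref{prop:cantor}(1). By Lemma \ref{lem:chain}, $[o,\gamma o]\subseteq N_{\ell_0+D}$ for all $\gamma\in S$. Apply Lemma \ref{lem:extract} to $S$, and use Lemma \ref{lem:tau} with $R_0=\ell_0+D+2\varrho$.
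\end{proof}

\section{Proof of Theorem \ref{main1}}

The first set in the theorem is contained in the second. We bound the dimension of the second from above and that of the first from below.

\subsection{The upper bound}
We may assume that $\dG<\infty$. Fix $s>\di$, $q>\dG-\di$ and $\eps>0$, and take $R$ from Lemma \ref{lem:exc}. Put $\theta=1-\beta+2\eps$ and $S=\{\gamma:\tau_R(\gamma)\le\theta|\gamma|\}$. Then $\delta(S)\le s+q\theta$.

Let $\xi\in\Lr$ satisfy $\uesc(\xi)\ge\beta$. Choose $R'\ge R+2\varrho$ such that its ray returns to $N_{R'}$ at arbitrarily large times. There are arbitrarily large $T$ with
\[
\tau_{R'}([o,\xi_T])\le(\theta-\eps)T .
\]
The inequality persists if $T$ is replaced by the first time $t\ge T$ with $\xi_t\in N_{R'}$. So we may assume that $d(\xi_T,\gamma o)\le R'$ for some $\gamma\in\Gamma$. Lemma \ref{lem:tau} gives $\tau_R(\gamma)\le(\theta-\eps)T+2R'$, and thus $\gamma\in S$ when $T$ is large.

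By Lemma \ref{lem:cover}, these points $\xi$ form a set of dimension at most $s+q\theta$. Letting $\eps\to0$, $s\to\di$ and $q\to\dG-\di$, we obtain the bound $(1-\beta)\dG+\beta\di$.

\subsection{The lower bound}
Fix $\sigma_0<\dG$ and $\sigma_1<\di$ with $\sigma_1\le\sigma_0$. Let $B_k^1$ be the blocks of Lemma \ref{lem:kinds}(1) for $\sigma_1$, and let $B_k^0$ be those of Lemma \ref{lem:kinds}(2) for $\sigma_0$. Let $k(n)\to\infty$ so slowly that the lengths of $B^0_{k(n)}$ and $B^1_{k(n)}$ are $o(n)$. We take $A_n=B^{i_n}_{k(n)}$, for a sequence $i_n\in\{0,1\}$ chosen below. Let $\ell_n$ be the length of $A_n$ and put
\[
L_n=\sum_{j\le n}\ell_j,\qquad\theta_n=\frac1{L_n}\sum_{j\le n}i_j\ell_j .
\]
For any choice of $(i_n)$ we have $n=o(L_n)$, $L_{n+1}/L_n\to1$ and $\theta_{n+1}-\theta_n\to0$.

We choose $(i_n)$ in rounds. In round $r$, take $i_n=1$ until $\theta_n>\beta-1/r$, and then $i_n=0$ until $\theta_n<\alpha+1/r$, using at least one index in each half. Each half ends, since otherwise $\theta_n$ would tend to $1$ or to $0$ respectively. As the increments tend to zero,
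\[
\liminf\theta_n=\alpha\qquad\text{and}\qquad\limsup\theta_n=\beta .
\]

Let $\xi=\xi(\omega)$ and $R\ge R_0+2\varrho$. Lemma \ref{lem:chain} gives $T_n/L_n\to1$. By Lemma \ref{lem:tau}, the time that $[\xi_{T_{j-1}},\xi_{T_j}]$ spends in $N_R$ lies in $[\ell_j-7D,\ell_j]$ if $i_j=0$. It is at most $2^{-k(j)}\ell_j+2D$ if $i_j=1$ and $k(j)\ge R+2\varrho$. Therefore
\[
1-\frac{\tau_R([o,\xi_{T_n}])}{T_n}=\theta_n+o(1).
\]
Since $T_{n+1}/T_n\to1$, we get $\lesc(\xi)=\alpha$ and $\uesc(\xi)=\beta$.

Finally, $\sum_{j\le n}\log\#A_j\ge L_n((1-\theta_n)\sigma_0+\theta_n\sigma_1)$. By Proposition \ref{prop:cantor}, the points $\xi(\omega)$ form a set of dimension at least $(1-\beta)\sigma_0+\beta\sigma_1$. Let $\sigma_0\to\dG$ and $\sigma_1\to\di$. \qed

\section{Proof of Theorem \ref{main2}}

From now on $X$ is $\CAT(-1)$. For $\mu\in\Ms$ and $\eps>0$, define
\[
S(\mu,\eps)=\big\{\gamma\in\Gamma:\big\|\E_\gamma-|\gamma|\mu\big\|\le\eps|\gamma|\big\},\qquad\kappa(\mu)=\lim_{\eps\to0}\delta(S(\mu,\eps)).
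\]
The function $\kappa$ is upper semicontinuous, because $S(\mu',\eps)\subseteq S(\mu,2\eps)$ when $\|\mu'-\mu\|\le\eps$. The proof rests on the following identity, whose two halves are Lemmas \ref{lem:upper} and \ref{lem:lower}.

\begin{proposition}\label{prop:count}
We have $\kappa(\mu)=H(\mu)$ for every $\mu\in\Ms$.
\end{proposition}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
We have $\kappa(\mu)\le H(\mu)$.
\end{lemma}
\begin{proof}
We may assume that $\dG$ and $h(\mu)$ are finite. Fix $s>\di$ and $q=\dG+1$. By Lemma \ref{lem:exc} there is $R_0$ such that the weights
\[
w(\gamma)=e^{-s|\gamma|-q\tau_{R_0}(\gamma)}
\]
have a finite sum $P\ge1$. The flow extends continuously to the one-point compactification $\widehat Z_\infty=\widehat Z\cup\{\infty\}$, fixing $\infty$. The probability measure $\hat\mu=\mu+(1-|\mu|)\delta_\infty$ is invariant and has entropy $h(\mu)$. Choose a continuous function $\psi:\widehat Z_\infty\to[s,s+q]$ with $\psi(\infty)=s$ and $\psi=s+q$ on $Z_{R_0+2\varrho+1}$.

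Fix $\eps>0$, then $R$ with $\mu(Z\setminus Z_R)<\eps$, and then an integer $L\ge1/\eps$. Put
\[
a=h(\mu)+(1-|\mu|)s+2\eps(1+s+q).
\]

\smallskip\noindent\emph{Step 1: a cost function.}
For $b\in\Gamma$, let
\[
O_b=\{p_\Gamma(v):v\in\widehat\G X,\ d(v(0),o)<R,\ d(v(L),bo)<R\}.
\]
These sets are open, only finitely many are non-empty, and their union is $Z_R\cap g_{-L}Z_R$. Add a symbol $*$, with $O_*=\widehat Z_\infty$. Choose a Borel map $\chi:\widehat Z_\infty\to\Gamma\cup\{*\}$ such that $z\in O_{\chi(z)}$, and such that $\chi(z)=*$ exactly when $z\notin Z_R\cap g_{-L}Z_R$.

The map $g_L$ has entropy $Lh(\mu)$. So there is $k$ such that the law $p_0$ of the word $(\chi(g_{jL}z))_{0\le j<k}$ under $\hat\mu$ has Shannon entropy at most $kL(h(\mu)+\eps)$. Let $p$ be the average of $p_0$ and the point mass at the word $(*,\dots,*)$. For a word $u=(u_j)$ with $p(u)>0$ and a point $z\in\bigcap_jg_{-jL}O_{u_j}$, set
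\[
\Phi_u(z)=-\log p(u)+\sum_{j:\,u_j=*}\int_{jL}^{(j+1)L}\psi(g_tz)\,dt .
\]
Let $\Phi(z)$ be the minimum of $\Phi_u(z)$ over the words for which it is defined. Each $\Phi_u$ is continuous on an open set, and the word $(*,\dots,*)$ is always available. So $\Phi$ is non-negative, bounded and upper semicontinuous on $\widehat Z_\infty$.

To estimate its integral, use at each point the word given by $\chi$. Since $\mu(\chi=*)\le2\eps$,
\[
\int\Phi\,d\hat\mu\le\log2+kL\big(h(\mu)+\eps+(1-|\mu|)s+2\eps(s+q)\big)<kLa .
\]
Probability measures on $\widehat Z$ converge vaguely to $\mu$ exactly when they converge weakly to $\hat\mu$ on $\widehat Z_\infty$. By upper semicontinuity, there is $\eps'>0$ such that
\begin{equation}\label{eq:cost}
\int\Phi\,d\E_\gamma\le kLa|\gamma|\qquad\text{for all }\gamma\in S(\mu,\eps').
\end{equation}

\smallskip\noindent\emph{Step 2: coding.}
Let $\gamma\in S(\mu,\eps')$, with $n=\lfloor|\gamma|/(kL)\rfloor\ge2$, and let $z=p_\Gamma(v_\gamma)$. Averaging over $\theta$ in \eqref{eq:cost}, we find $\theta\in[0,kL]$ with
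\[
\sum_{i=0}^{n-2}\Phi(g_{\theta+ikL}z)\le a|\gamma| .
\]
Let $u^{(0)},\dots,u^{(n-2)}$ be words that realize these values of $\Phi$. Their letters label $(n-1)k$ consecutive subsegments of $[o,\gamma o]$ of length $L$. These cover $[o,\gamma o]$ except for a part of length at most $2kL$.

Let $b_1,\dots,b_J$ be the letters other than $*$, in order. The subsegment labelled $b_j$ has its endpoints within $R$ of $f_jo$ and $f_jb_jo$, for some $f_j\in\Gamma$. Put
\[
c_0=f_1,\qquad c_j=(f_jb_j)^{-1}f_{j+1}\ \ (0<j<J),\qquad c_J=(f_Jb_J)^{-1}\gamma,
\]
or $c_0=\gamma$ if $J=0$. Then $\gamma=c_0b_1c_1\cdots b_Jc_J$. Thus the \emph{code} $((u^{(i)})_i,(c_j)_j)$ determines $\gamma$.

Removing the subsegments labelled $b_1,\dots,b_J$ leaves segments $I_0,\dots,I_J$, some of which may be points. The endpoints of $I_j$ are within $R$ of those of a translate of $[o,c_jo]$. By Lemma \ref{lem:tau},
\[
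s|c_j|+q\tau_{R_0}(c_j)\le\int_{I_j}\psi+2R(s+q),
\]
where $\psi$ is integrated along the orbit of $z$. The union of the $I_j$ consists of the subsegments labelled $*$ and the unlabelled part. As $J+1\le nk$, we conclude that
\begin{equation}\label{eq:weight}
\prod_ip(u^{(i)})\prod_jw(c_j)\ge\exp\big(-a|\gamma|-2kL(s+q)-2R(s+q)nk\big).
\end{equation}

\smallskip\noindent\emph{Step 3: counting.}
For fixed $n$, the sum of the left side of \eqref{eq:weight} over all possible codes is at most $P^{nk}$. Distinct elements have distinct codes. So the number of $\gamma\in S(\mu,\eps')$ with $\lfloor|\gamma|/(kL)\rfloor=n$ is at most a constant times
\[
\exp\big(nkLa+nk(\log P+2R(s+q))\big).
\]
Hence $\kappa(\mu)\le a+(\log P+2R(s+q))/L$. The numbers $a$, $P$ and $R$ do not depend on $L$. Let $L\to\infty$, then $\eps\to0$, and then $s\to\di$.
\end{proof}

Lemma \ref{lem:upper} counts segments that end on the orbit $\Gamma o$. A ray may approach a measure of $V(\xi)$ only in the middle of very long excursions, and then this count does not apply directly. We move to the end or to the beginning of the excursion, according to whether $H(\mu)$ is larger or smaller than $\di$.

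\begin{lemma}\label{lem:return}
Let $\xi\in\Lr$ and $\mu\in V(\xi)$, with $H(\mu)<\infty$. There are $\mu'\in\Ms$ with $H(\mu')\le H(\mu)$, and elements $\gamma_n$ with $|\gamma_n|\to\infty$, such that
\[
\E_{\gamma_n}/|\gamma_n|\to\mu'\qquad\text{and}\qquad d(\gamma_no,[o,\xi))=o(|\gamma_n|).
\]
\end{lemma}
\begin{proof}
Let $t_n\to\infty$ satisfy $\E(\xi,t_n)/t_n\to\mu$. Let $R_n\to\infty$ so slowly that $R_n+C(R_n)=o(t_n)$, with $C(\cdot)$ as in Lemma \ref{lem:fellow}. If $H(\mu)\ge\di$, let $t_n'$ be the first time $t\ge t_n$ with $\xi_t\in N_{R_n}$. It exists for large $n$ because $\xi$ is radial. If $H(\mu)<\di$, let $t_n'$ be the last time $t\le t_n$ with $\xi_t\in N_{R_n}$.

In both cases, for each $\varphi\in C_c(\widehat Z)$,
\[
\int\varphi\,d\E(\xi,t_n')=\int\varphi\,d\E(\xi,t_n)\qquad\text{for large }n.
\]
In the second case $\mu\ne0$. Choosing $0\le\varphi\le1$ with $\int\varphi\,d\mu>0$ then shows that $t_n/t_n'$ is bounded. So, along a subsequence, $t_n/t_n'\to\lambda$, where $\lambda\in[0,1]$ in the first case and $\lambda\in[1,\infty)$ in the second. It follows that $\E(\xi,t_n')/t_n'\to\mu':=\lambda\mu\in\Ms$. In both cases,
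\[
H(\mu')-\di=\lambda\,(H(\mu)-\di)\le H(\mu)-\di .
\]
Choose $\gamma_n$ with $d(\gamma_no,\xi_{t_n'})\le R_n$. Since $R_n+C(R_n)=o(t_n')$, Lemma \ref{lem:fellow} finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main2}]
Let $a$ be a real number larger than $\sup_{\CC\in\mathfrak F}\inf_\CC H$. By Lemma \ref{lem:upper}, each $\mu$ with $H(\mu)<a$ has some $\eps>0$ with $\delta(S(\mu,2\eps))<a$. The space $\Ms$ is separable and metrizable. So $\{H<a\}$ is covered by countably many open balls $B(\mu_i,\eps_i)$ with $\delta(S(\mu_i,2\eps_i))<a$.

Let $\xi\in\Lr$ with $V(\xi)\in\mathfrak F$. Some $\mu\in V(\xi)$ has $H(\mu)<a$. The measure $\mu'$ of Lemma \ref{lem:return} lies in some $B(\mu_i,\eps_i)$, and then $\gamma_n\in S(\mu_i,2\eps_i)$ for large $n$. By Lemma \ref{lem:cover}, these points $\xi$ lie in a countable union of sets of dimension at most $a$.
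\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:erg}
We have $\kappa(0)\ge\di$, and $\kappa(\mu)\ge h(\mu)$ for every ergodic probability measure $\mu\in\Ms$.
\end{lemma}
\begin{proof}
Given $\eps>0$, choose $j$ with $2^{-j}<\eps/2$, and $R$ such that $\varphi_1,\dots,\varphi_j$ are supported in $Z_R$. Then $\|\E_\gamma\|\le\tau_R(\gamma)+\eps|\gamma|/2$. By \eqref{eq:GK}, if $K$ is a large ball, all but finitely many elements of $\Gamma_K$ lie in $S(0,\eps)$. This proves the first claim.

Let $\mu$ be an ergodic probability measure. Let $\Q$ be a finite Borel partition of $Z$ whose atoms have $\mu$-null boundary, and let $b$ be the entropy of $g_1$ with respect to $\Q$. The sets with null boundary form a generating algebra, so it suffices to prove that $\kappa(\mu)\ge b$.

Write $\Q^n=\bigvee_{j=0}^{n-1}g_{-j}\Q$. By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\mu(\Q^n(z))$ converges almost everywhere to a function with integral $b$. This function is at least $b$ on a set $Y_0$ of positive measure. Fix $\eps>0$. Let $\partial_\eta\Q$ be the set of $z\in Z$ whose open $\eta$-ball in $Z$ is not contained in $\Q(z)$. Choose $\eta$ with $\mu(\partial_\eta\Q)<\eps\mu(Y_0)$.

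The frequency of visits to $\partial_\eta\Q$ under $g_1$ is then less than $\eps$ on a subset of $Y_0$ of positive measure. Using also the ergodic theorem for the flow, we find $n_0$ and a set $Y$ with $\mu(Y)>0$ such that, for $z=p_\Gamma(v)\in Y$ and $n\ge n_0$:
\begin{enumerate}
\item[(i)] $\mu(\Q^n(z))\le e^{-n(b-\eps)}$;
\item[(ii)] $g_jz\in\partial_\eta\Q$ for at most $\eps n$ integers $0\le j<n$;
\item[(iii)] $\|\E(v,n)-n\mu\|\le\eps n$.
\end{enumerate}
Choose $R$ with $\mu(Z\setminus Z_R)<\mu(Y)/4$. The set $Y_n=Y\cap Z_R\cap g_{-n}Z_R$ has measure at least $\mu(Y)/2$. Each of its points has a lift in some $W(\gamma,n,R)$, and then $\big||\gamma|-n\big|\le2R$. By (iii) and Lemma \ref{lem:fellow}, $\gamma\in S(\mu,2\eps)$ if $n$ is large.

Split $W(\gamma,n,R)$ into $N$ pieces by Corollary \ref{cor:classes}. Suppose that the projection of a piece contains a point $z\in Y_n$. By (ii), every other point of this projection has the same $\Q$-itinerary as $z$ outside a fixed set of at most $j_0+\eps n$ times. So the projection meets at most $(\#\Q)^{j_0+\eps n}$ atoms of $\Q^n$. Together with (i), this gives
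\[
\tfrac12\mu(Y)\le\#\{\gamma\in S(\mu,2\eps):\big||\gamma|-n\big|\le2R\}\cdot N(\#\Q)^{j_0+\eps n}e^{-n(b-\eps)} .
\]
Thus $S(\mu,2\eps)$ is infinite and $\delta(S(\mu,2\eps))\ge b-\eps-\eps\log\#\Q$. Let $\eps\to0$.
\end{proof}

Suppose that $\sigma<\kappa(\mu)$ and $\eps>0$. Apply Lemma \ref{lem:extract} to $S(\mu,\eps/2)$ and use Lemma \ref{lem:fellow}. We obtain blocks $A$ of arbitrarily large length $\ell$ such that
\begin{equation}\label{eq:block}
\#A\ge e^{\sigma\ell}\qquad\text{and}\qquad\|\E_a-\ell\mu\|\le\eps\ell\ \text{ for all }a\in A .
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\kappa(\mu)\ge H(\mu)$.
\end{lemma}
\begin{proof}
We first prove that $\kappa$ is concave. Let $\sigma<\kappa(\mu)$, $\sigma'<\kappa(\mu')$, $\lambda\in(0,1)$ and $\eps\in(0,\frac14)$. Put $\mu_\lambda=\lambda\mu+(1-\lambda)\mu'$. Take blocks $A,A'$ as in \eqref{eq:block} for $(\mu,\sigma)$ and $(\mu',\sigma')$, with lengths $\ell,\ell'\ge(C(D)+2D)/\eps$. For large $T$, consider the products $\gamma$ of $\lfloor\lambda T/\ell\rfloor$ elements of $A$ followed by $\lfloor(1-\lambda)T/\ell'\rfloor$ elements of $A'$. By Lemma \ref{lem:chain} and \eqref{eq:add},
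\[
(1-\eps)T-\ell-\ell'\le|\gamma|\le T\qquad\text{and}\qquad\|\E_\gamma-T\mu_\lambda\|\le2\eps T+\ell+\ell' .
\]
So $\gamma\in S(\mu_\lambda,5\eps)$ for large $T$. By Proposition \ref{prop:cantor}(1), the number of these products is at least $\exp\big((\lambda\sigma+(1-\lambda)\sigma')T-O(1)\big)$. Concavity follows.

Let $\mu\in\Ms$ be a probability measure. By Jacobs' theorem, $h(\mu)$ is the average of the entropies of its ergodic components (see \cite[Theorem 8.4]{Wa}, applied on $\widehat Z_\infty$). Sample components $\mu_1,\mu_2,\dots$ independently from the ergodic decomposition. By the law of large numbers, almost surely
\[
\frac1n\sum_{i\le n}\mu_i\to\mu\qquad\text{and}\qquad\frac1n\sum_{i\le n}h(\mu_i)\to h(\mu).
\]
Concavity, upper semicontinuity and Lemma \ref{lem:erg} give $\kappa(\mu)\ge h(\mu)$.

Any measure in $\Ms$ is a convex combination of $0$ and a probability measure, so the lemma follows when $\di<\infty$. If $\di=\infty$, concavity gives $\kappa(\mu)=\infty$ for $|\mu|<1$. Upper semicontinuity extends this to $|\mu|=1$.
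\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main2}]
It suffices to treat one continuum $\CC$. Let $\sigma<\inf_\CC H$. Since $\CC$ is compact and connected, it contains a sequence $(\mu_k)$ that accumulates at every point of $\CC$ and satisfies $\|\mu_{k+1}-\mu_k\|\to0$. To construct it, concatenate for $r=1,2,\dots$ finite $\frac1r$-dense chains with steps smaller than $\frac1r$.

By Lemma \ref{lem:lower} there are blocks $B_k$, of lengths $\ell_k\ge k$, that satisfy \eqref{eq:block} for $\mu_k$, $\sigma$ and $\eps=1/k$. Choose positive integers $n_k$ inductively so that $P_k=\sum_{j\le k}n_j\ell_j$ satisfies
\[
P_k\ge k(P_{k-1}+\ell_{k+1}).
\]
Let $(A_n)$ consist of $n_1$ copies of $B_1$, then $n_2$ copies of $B_2$, and so on. Write $A_n=B_{k(n)}$, and use the notation of Proposition \ref{prop:cantor}. Then $n=o(L_n)$ and $L_{n+1}/L_n\to1$. By that proposition, the points $\xi(\omega)$ form a non-empty subset of $\Lr$ of dimension at least $\sigma$.

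It remains to show that $V(\xi)=\CC$ for $\xi=\xi(\omega)$. Let $k=k(n)$. By \eqref{eq:add} and \eqref{eq:block}, with errors measured in $\|\cdot\|$,
\begin{align*}
\E(\xi,T_n)&=\sum_{j\le n}\ell_{k(j)}\mu_{k(j)}+o(L_n)\\
&=(P_{k-1}-P_{k-2})\mu_{k-1}+(L_n-P_{k-1})\mu_k+O(P_{k-2})+o(L_n)\\
&=L_n\mu_k+o(L_n).
\end{align*}
The last step uses $P_{k-2}=o(L_n)$ and $\|\mu_k-\mu_{k-1}\|\to0$. Since $T_n/L_n\to1$ and $T_{n+1}/T_n\to1$, the set $V(\xi)$ is the set of accumulation points of $(\mu_k)$, which is $\CC$.
\end{proof}

\begin{remark}\label{rem:pack}
If $\mu\ne0$, the packing dimension of $G(\{\mu\})$ also equals $H(\mu)$. Indeed, choose $R$ with $\mu(Z_R)>0$, and let $\eps>0$. For $\xi\in G(\{\mu\})$ and all large $T$, the ray visits $N_R$ during $[T,(1+\eps)T]$. So $\xi\in\mathcal O(\gamma o,R)$ for some $\gamma\in S(\mu,\eps)$ with $T-R\le|\gamma|\le(1+\eps)T+R$. Thus $G(\{\mu\})$ is a countable union of sets of upper box dimension at most $(1+\eps)\delta(S(\mu,\eps))$, and this bound tends to $H(\mu)$ as $\eps\to0$.
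\end{remark}

\section{Entropy of infinite measures}

An invariant measure is \emph{conservative} if almost every point of each Borel set returns to that set at arbitrarily large times. For $z=p_\Gamma(v)\in Z$, the \emph{dynamical ball} is
\[
B_T(z,r)=p_\Gamma\{w\in\G X:d(v(t),w(t))\le r\text{ for }0\le t\le T\}.
\]

\begin{definition}\label{def:ent}
The \emph{entropy} of $m\in M_\infty$ is
\[
h(m)=\operatorname*{ess\,inf}_z\ \lim_{r\to0}\ \liminf_{T\to\infty}-\frac1T\log m(B_T(z,r)).
\]
\end{definition}

On a pinched manifold, the Sasaki metric of the universal cover gives the same entropy, since geodesics that are close on $[t,t+1]$ have close tangent vectors at time $t$. If the injectivity radius is bounded below, small dynamical balls can equally be formed in the quotient.

For $m\in M_\infty$, almost every orbit diverges on average, as observed in \cite[Lemma 5.1]{RV}. Indeed, by Hopf's ratio ergodic theorem, the upper density of the time spent in a compact set $K$ is at most $m(K)/m(K')$ for every larger compact set $K'$ of positive measure. This argument needs $m$ to be finite on compact sets, which is why we work with Radon measures.

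\subsection{The upper bound}
Suppose that $m\in M_\infty$ and $\di<\sigma<h(m)$. By Lemma \ref{lem:exc}, there are $R_0$ and $\eps>0$ such that the set $S=\{\gamma:\tau_{R_0}(\gamma)\le\eps|\gamma|\}$ satisfies $\sum_{\gamma\in S}e^{-\sigma|\gamma|}<\infty$. There are also $r,R,T_0$ and a set $Y\subseteq Z_R$ of positive measure such that
\[
m(B_T(z,r))\le e^{-\sigma T}\qquad(z\in Y,\ T\ge T_0).
\]

Let $Y_\gamma=Y\cap p_\Gamma W(\gamma,|\gamma|,3R)$. By Corollary \ref{cor:classes}, this set is covered by at most $N$ balls $B_{|\gamma|-j_0}(z,r)$ with centres in $Y$. Hence $\sum_{\gamma\in S}m(Y_\gamma)<\infty$, and almost every point lies in only finitely many $Y_\gamma$ with $\gamma\in S$.

On the other hand, almost every $z\in Y$ diverges on average and returns to $Z_R$ at arbitrarily large times $T$. For each such $T$, it has a lift in some $W(\gamma,T,R)$, and so $z\in Y_\gamma$. By Lemma \ref{lem:tau}, $\gamma\in S$ when $T$ is large. This contradiction proves that $h(m)\le\di$.

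\subsection{The lower bound}
We concatenate excursions at random, so that the mean duration is infinite. A single excursion must not be comparable with the time already elapsed, or the local entropy could drop. We therefore make each step consist of many excursions.

\subsubsection{Construction of the measure}
Let $\sigma_n$ increase to $\di$, with $\sigma_n<\di$. By Lemma \ref{lem:kinds}(1), there are blocks $B_n$ of length $\ell_n\ge2^n$ and exponent at least $\sigma_n$, with $\tau_n(a)\le2^{-n}\ell_n$ for $a\in B_n$. A \emph{letter of type} $n$ is a $2^n$-tuple of elements of $B_n$. Choose a random letter by taking type $n$ with probability $p_n=c\,2^{-n}/\ell_n$, where $c$ is a normalizing constant, and then taking its entries independently and uniformly. Note that
\begin{equation}\label{eq:pn}
\sum_np_n\ell_n<\infty\qquad\text{and}\qquad\sum_np_n2^n\ell_n=\infty .
\end{equation}
Let $\mathbb P$ be the corresponding Bernoulli measure on sequences of letters $\omega=(\omega_i)_{i\in\Z}$, and let $\vartheta$ be the shift.

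Concatenating the letters gives a sequence $(a_j)_{j\in\Z}$ of aligned elements, where $a_1$ is the first entry of $\omega_0$. Put $\gamma_0=\mathrm{Id}$ and $\gamma_j=\gamma_{j-1}a_j$ for all $j\in\Z$. By \eqref{eq:gp}, the points $\gamma_jo$ converge to distinct points $\xi^\pm(\omega)$ as $j\to\pm\infty$, and the line between these passes within $D$ of every $\gamma_jo$. Let $v_\omega$ be this line, directed towards $\xi^+(\omega)$, with $v_\omega(0)$ on the horosphere through $o$ centred at $\xi^+(\omega)$. Then $d(v_\omega(0),o)\le2D$.

Let $\pi(\omega)$ be the product of the entries of $\omega_0$. With $\xi=\xi^+(\omega)$, set
\[
\rho(\omega)=\lim_{t\to\infty}\big(d(o,\xi_t)-d(\pi(\omega)o,\xi_t)\big).
\]
Then $g_{\rho(\omega)}v_\omega=\pi(\omega)v_{\vartheta\omega}$. If $\omega_0$ has type $n$, Lemma \ref{lem:chain} gives
\[
2^{n-1}\ell_n\le\rho(\omega)\le2^n\ell_n .
\]
The special flow over $(\vartheta,\mathbb P)$ with roof $\rho$ is ergodic and conservative, and its invariant measure $\mathbb P\times\mathrm{Leb}$ is infinite by \eqref{eq:pn}. Let $m_0$ be the image of this measure under $(\omega,t)\mapsto g_tv_\omega$, where $0\le t<\rho(\omega)$. Let $m=(p_\Gamma)_*m_0$. As a factor of the special flow, $m$ is invariant, infinite, ergodic and conservative.

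We check that $m$ is Radon. Let $\omega_0$ have type $n\ge R+4\varrho$. The endpoints of $v_\omega([0,\rho(\omega)])$ are within $2D$ of $o$ and $\pi(\omega)o$. By Lemmas \ref{lem:tau} and \ref{lem:chain},
\[
\tau_R\big(v_\omega([0,\rho(\omega)])\big)\le\tau_{R+2\varrho}(\pi(\omega))+4D\le2^n(2^{-n}\ell_n+2D)+4D\le7D\ell_n .
\]
On the finitely many remaining types, $\rho$ is bounded. So $m(Z_R)<\infty$ by \eqref{eq:pn}, and $m\in M_\infty$.

\subsubsection{Dimension of the forward endpoint}
We claim that the law $\nu$ of $\xi^+(\omega)$ vanishes on Borel sets of dimension less than $\di$.

Condition on the types $n_0,n_1,\dots$ of $\omega_0,\omega_1,\dots$. The conditional law of $\xi^+(\omega)$ is the measure of Proposition \ref{prop:cantor} for the sequence $(A_j)$ made of $2^{n_0}$ copies of $B_{n_0}$, then $2^{n_1}$ copies of $B_{n_1}$, and so on. By \eqref{eq:pn} and the law of large numbers, almost surely
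\[
\ell_{n_i}=o(i)\qquad\text{and}\qquad\frac1i\sum_{i'<i}2^{n_{i'}}\ell_{n_{i'}}\to\infty .
\]
Let $i(j)$ be the index of the letter containing $A_j$. Then $L_j/i(j)\to\infty$, and therefore $L_{j+1}/L_j\to1$. For each fixed $n$, the blocks of type at most $n$ contribute $O(i(j))=o(L_j)$ to $L_j$, while all other blocks have exponent at least $\sigma_n$. So the lower limit in Proposition \ref{prop:cantor}(2) is at least $\di$. Integrating over the types proves the claim.

\subsubsection{Bounds on the entropy}
Let $\tilde m=\sum_{\gamma\in\Gamma}\gamma_*m_0$. For a compact set $E\subseteq\G X$ we have
\[
m(p_\Gamma E)\le\tilde m(E)\le\#\{\gamma:\gamma E\cap E\ne\emptyset\}\cdot m(p_\Gamma E)<\infty .
\]
Fix $R$. Restrict $\tilde m$ to $\{v:d(v(0),o)\le R+1\}$, and let $\nu_R$ be the image of this restriction under $v\mapsto v(+\infty)$. The finite measure $\nu_R$ is absolutely continuous with respect to $\sum_\gamma\gamma_*\nu$. Each $\gamma$ is bi-Lipschitz on the boundary, so $\nu_R$ also vanishes on Borel sets of dimension less than $\di$.

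Let $0<\sigma<\di$. The set of $\xi$ such that $\nu_R(B(\xi,t))>t^\sigma$ for arbitrarily small $t$ has finite $\sigma$-dimensional Hausdorff measure, by the $5r$-covering lemma. So it is $\nu_R$-null. Therefore
\begin{equation}\label{eq:locdim}
\liminf_{t\to0}\frac{\log\nu_R(B(\xi,t))}{\log t}\ge\di\qquad\text{for }\nu_R\text{-almost every }\xi,
\end{equation}
the case $\di=0$ being trivial.

Suppose that $d(v(0),o)\le R$ and $r\le1$, and that a line $w$ stays within $r$ of $v$ on $[0,T]$. Then $d(w(0),o)\le R+1$, and both $v(+\infty)$ and $w(+\infty)$ lie in $\mathcal O(v(T),R+2)$. By \eqref{eq:shadow},
\[
m(B_T(p_\Gamma v,r))\le\nu_R\big(B(v(+\infty),C_Re^{-T})\big),
\]
where $C_R$ depends only on $R$. Since $R$ is arbitrary, \eqref{eq:locdim} gives $h(m)\ge\di$. This completes the proof of Theorem \ref{main3}. \qed

\subsection{Dynamical balls in the quotient}
It is known that, in the presence of cusps, dynamical metrics should be formed before passing to the quotient; see \cite[Section 1.2]{CTW}. The next result shows that Theorem \ref{main3} depends on this convention.

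\begin{proposition}\label{prop:cusp}
Let $M$ be a non-compact hyperbolic surface of finite area, so that $\di=\frac12$. In Definition \ref{def:ent}, replace $B_T(z,r)$ by the set $B_T'(z,r)$ of vectors that stay within Sasaki distance $r$ of $z$ in $T^1M$ during $[0,T]$. Then every $m\in M_\infty$ has entropy zero.
\end{proposition}
\begin{proof}
Fix $r>0$. Write each cusp as $\{y\ge1\}$ modulo $x\mapsto x+1$ in the upper half-plane. For large $y_0$, let $K$ be the compact set of vectors that are not based at height greater than $ey_0$ in a cusp. Partition $K$ into finitely many Borel cells of diameter at most $\eta$.

Let $T\in\N$ and $z,g_Tz\in K$. The \emph{name} of $z$ records, for each integer $0\le j\le T$, the cell containing $g_jz$, or the symbol $*$ if $g_jz\notin K$. For each run of symbols $*$, it also records whether $x$ increases along that run.

If $y_0$ is large and $\eta$ is small, two vectors with the same name stay $r$-close during $[0,T]$. Between consecutive integer times in $K$, this follows from uniform continuity. Now consider a run of symbols $*$ between times $j$ and $j'$ in $K$. During $[j,j']$ both geodesics lie in one cusp at height at least $y_0$, where horocycles have length at most $1/y_0$. Along a geodesic, $u=1/y$ solves $u''=u$. The two functions $\log y$ differ by at most $\eta$ at $j$ and $j'$, so by the maximum principle they do on all of $[j,j']$. Since $|(\log y)''|\le1$, their derivatives differ by $O(\sqrt\eta)$. These derivatives are the vertical components of the unit velocities, and the horizontal directions agree. So the two vectors stay $r$-close.

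Given $\eps>0$, there is $\eps'>0$ such that, for large $T$, at most $e^{\eps T}$ names have fewer than $\eps'T$ entries other than $*$. Among these names, those whose set of vectors has measure less than $e^{-2\eps T}$ account for a total measure of at most $e^{-\eps T}$. Almost every $z\in K$ diverges on average and returns to $K$ at infinitely many integer times. By the Borel--Cantelli lemma, almost every $z\in K$ therefore satisfies
\[
m(B_T'(z,r))\ge e^{-2\eps T}\qquad\text{for infinitely many }T.
\]
As $\eps$ is arbitrary and $y_0$ can be arbitrarily large, the entropy is at most zero. It is non-negative because $m$ is finite on bounded sets.
\end{proof}

\end{document}
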